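\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{example*}{Example}
\numberwithin{theorem}{section}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BF}{\mathbb F}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\title[Towers of double covers]{Towers of double covers detect infinite order mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadari proved that an infinite order mapping class of a punctured surface acts with infinite order on the homology of some finite solvable cover. We give a short elementary proof, which shows that the deck group can be taken to be a $2$-group. The proof applies to every infinite order element of $\Out(F_n)$, and it extends to closed surfaces. Its main step is a computation modulo $2$ that compares three double covers.
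\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a connected oriented surface of finite type. The action of the mapping class group $\Mod(\Sigma)$ on $H_1(\Sigma)$ has a large kernel in general. One way to see into this kernel is to lift mapping classes to finite covers and let them act on homology there. The resulting \emph{homological representations} have been studied by Looijenga \cite{Loo}, by Putman and Wieland \cite{PW}, and by Grunewald, Larsen, Lubotzky and Malestein \cite{GLLM}, among others.

Koberda \cite{Kob1} showed that these representations, taken together, detect every nontrivial mapping class and determine its Nielsen--Thurston type. This leaves open the possibility that a class of infinite order acts with finite order on each cover, the order growing with the cover.

\begin{question}\label{question}
Is there always a single finite cover on whose homology a given infinite order mapping class acts with infinite order?
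\end{question}

Koberda settled the case of multitwists and obtained partial results for the Torelli group (see \cite{Kob2}). Hadari \cite{Had1} then gave a positive answer, with a solvable cover, for all surfaces with free fundamental group. His proof combines train tracks, a polytope called the homological shadow, Fourier analysis, and an induction on the lower central series.

For classes of positive entropy more is now known. Answering a question of McMullen (see \cite{McM}), Hadari \cite{Had2} and Liu \cite{Liu} showed that some lift has a homological eigenvalue off the unit circle. The first of these proofs develops the methods of \cite{Had1}, and the second relies on the work of Agol and Wise on virtually special groups.

Here we answer Question \ref{question} using only linear algebra and covers of graphs. Finite $2$-groups are solvable, so the following statement contains the main theorem of \cite{Had1}.

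\begin{theorem}\label{surfaces}
Suppose that $\pi_1(\Sigma)$ is free and that $\phi\in\Mod(\Sigma)$ has infinite order. Then $\Sigma$ has a characteristic cover $\Sigma_0$, whose deck group is a finite $2$-group, such that a lift of $\phi$ acts on $H_1(\Sigma_0,\BZ)$ with infinite order.
\end{theorem}

Throughout, boundary components are treated as punctures. This convention is needed because a twist about a boundary component acts with finite order on the homology of every finite cover.

We deduce Theorem \ref{surfaces} from a result about free groups. Its solvable version is proved in \cite{Had1} for fully irreducible automorphisms. We need no hypothesis beyond infinite order.

\begin{theorem}\label{free}
Suppose that $f\in\Aut(F_n)$ has infinite order in $\Out(F_n)$. Then $f$ acts with infinite order on $H_1(N,\BZ)$ for some characteristic subgroup $N\le F_n$ whose index is a power of $2$.
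\end{theorem}

Hadari conjectured in \cite{Had1} that his argument could be extended to closed surfaces. Liu's theorem covers closed surfaces, but it does not assert that the cover is solvable. Our argument needs only a small change, together with two theorems of Grossman and Paris.

\begin{theorem}\label{closed}
The conclusion of Theorem \ref{surfaces} also holds when $\Sigma$ is closed of genus at least $2$.
\end{theorem}

Our method does not produce eigenvalues off the unit circle, so it does not replace \cite{Had2} or \cite{Liu}.

\subsection{Sketch of proof.}
Suppose that $f\in\Aut(F_n)$ acts with finite order on the homology of every characteristic $2$-group cover. After taking a power, $f$ acts trivially on $H_1(F_n)$. We must show that $f$ has finite order in $\Out(F_n)$.

\medskip
\noindent\textbf{Step 1.} A nonzero class $a\in H^1(F_n,\BF_2)$ defines a double cover. On the anti-invariant cohomology of this cover, $f$ acts by an integer matrix $I+2T_a$, and $T_a$ is linear in $a$ modulo $2$. Finite order forces $I+2T_a$ to be an involution. Comparing the covers $a$, $b$ and $a+b$, we find that this involution is $\pm I$. So $f$ acts on the homology of every double cover as a deck transformation does. This is the new step.

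\medskip
\noindent\textbf{Step 2.} After composing with a deck transformation, $f$ acts trivially on the homology of the double cover, and Step 1 applies again. In this way we climb any tower of double covers.

\medskip
\noindent\textbf{Step 3.} In a suitable tower, a given loop lifts to one that is shortest in its homology class. It follows that $f$ cannot increase the length of a conjugacy class, so a power of $f$ is inner.

\medskip
Several ingredients come from earlier work. The matrices of Step 1 are specializations of the Magnus matrix, built from Fox derivatives \cite{Fox}. Such specializations are also the starting point of \cite{Kob2} and \cite{Had1}. The map $(a,b)\mapsto T_ab$ is dual to the Johnson homomorphism \cite{Joh} modulo $2$, and we handle it much as one proves that Boolean rings are commutative. Step 3 is a variant of Koberda's theorem \cite{Kob1} that a mapping class acting as a deck transformation on the homology of every characteristic cover is inner. Simplifying a loop in a tower of covers is a classical device; see \cite{MP} and \cite[Section 3]{Par} for close relatives. We prove everything we need from these sources for Theorem \ref{free}.

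\section{Proof}

\subsection{First reductions}
Homology has integer coefficients unless we say otherwise. In this subsection $G$ is a finitely generated free group or, for use in Section \ref{closedsec}, the fundamental group of a closed oriented surface. In both cases $H_1(K)$ is free abelian for every finite index subgroup $K\le G$.

\begin{definition}
An automorphism of $G$ is \emph{tame} if it acts with finite order on $H_1(N)$ for every characteristic subgroup $N$ whose index is a power of $2$. A subgroup $K\le G$ is a \emph{tower subgroup} if there is a chain $G=K_0>K_1>\dots>K_r=K$ in which each $K_{i+1}$ has index $2$ in $K_i$.
\end{definition}

For $n\le 1$ the group $\Out(F_n)$ is finite, so Theorem \ref{free} is equivalent to the following statement.

\begin{theorem}\label{main}
For $n\geq 2$, every tame automorphism of $F_n$ has finite order in $\Out(F_n)$.
\end{theorem}

To deduce Theorem \ref{surfaces} we may assume that $\chi(\Sigma)<0$, since the plane and the annulus have finite mapping class groups. The natural map $\Mod(\Sigma)\to\Out(\pi_1(\Sigma))$ is then injective \cite[Theorems 8.1 and 8.8]{FM}. Represent $\phi$ by a homeomorphism that fixes a base point, and apply Theorem \ref{free} to the induced automorphism $f$. The homeomorphism lifts to the cover defined by $N$, and its based lift acts on $H_1(N)$ as $f$ does. It remains to prove Theorem \ref{main}.

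We first observe that tameness controls all tower subgroups.

\begin{lemma}\label{tame}
Let $f\in\Aut(G)$ be tame, and let $h$ be an automorphism in the outer class of $f$. If $h$ preserves a tower subgroup $K$, then $h$ acts with finite order on $H_1(K)$.
\end{lemma}

\begin{proof}
Let $K=K_r$ as in the definition. Put $N_0=G$, and let $N_{i+1}$ be generated by the squares of the elements of $N_i$. By induction, $N_i$ is characteristic in $G$, its index is a power of $2$, and $N_i\le K_i$. The inner automorphisms of $G$ act on $H_1(N_r)$ through a finite group, which is normalized by the action of $f$. Hence $h$ acts on $H_1(N_r)$ with finite order. The map $H_1(N_r)\to H_1(K)$ is $h$-equivariant and its image has finite index, so $h$ acts on $H_1(K)$ with finite order too.
\end{proof}

\subsection{Notation and preliminaries}\label{prelim}
Let $F$ be free with basis $x_1,\dots,x_n$, where $n\geq 2$, and let $f\in\Aut(F)$ act trivially on $H_1(F)$. Put $V=\Hom(F,\BF_2)$, identified with $\BF_2^n$ by evaluation on the basis. Angle brackets around elements of $V$ denote their span. For $a\in V$, let $e_a\colon F\to\{0,1\}\subset\BZ$ be the function that reduces to $a$, and let $\chi_a=1-2e_a$. Thus $\chi_a\colon F\to\{\pm1\}$ is a character.

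\subsubsection{Twisted cocycles}
Let $Z_a$ be the group of functions $u\colon F\to\BZ$ such that
\[
u(vw)=u(v)+\chi_a(v)u(w)\qquad\text{for all }v,w\in F.
\]
This equation says that sending $w$ to the map $t\mapsto\chi_a(w)t+u(w)$ defines an action of $F$ on $\BZ$. So the values $u(x_i)$ may be chosen freely and determine $u$, and we use them to identify $Z_a$ with $\BZ^n$.

The function $e_a$ belongs to $Z_a$. For $a\neq0$ it is a nonzero vector of zeros and ones. Hence
\[
P_a=Z_a/\BZ e_a
\]
is free abelian of rank $n-1$, and $P_a/2P_a=V/\langle a\rangle$. Since $f$ preserves $\chi_a$ and $e_a$, it acts on $Z_a$ and on $P_a$ by $u\mapsto u\circ f$.

\begin{lemma}\label{prym}
Let $a\neq 0$ and $K=\ker a$. Restriction to $K$ gives an $f$-equivariant decomposition
\[
H^1(K,\BQ)=H^1(F,\BQ)\oplus(P_a\otimes\BQ).
\]
Conjugation by any $s\in F\setminus K$ acts as $I$ on the first summand and as $-I$ on the second.
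\end{lemma}

\begin{proof}
Each $u\in Z_a$ restricts to a homomorphism $K\to\BZ$. If this restriction vanishes, then $u$ is constant on $Ks$, so it is a multiple of $e_a$. Thus $P_a$ embeds in $H^1(K,\BQ)$. For $k\in K$ we have
\[
u(sks^{-1})=u(s)-u(k)-u(s^{-1})=-u(k),
\]
because $0=u(ss^{-1})=u(s)-u(s^{-1})$. So $P_a$ lies in the $(-1)$-eigenspace of $s$. The space $H^1(F,\BQ)$ embeds in the $(+1)$-eigenspace. The two dimensions add up to $2n-1$, which is the rank of $K$.
\end{proof}

\subsubsection{The matrices $A_a$ and $T_a$}
Let $A_a$ be the matrix of $u\mapsto u\circ f$ on $Z_a=\BZ^n$. Since $Z_0=H^1(F,\BZ)$, we have $A_0=I$.

\begin{lemma}\label{product}
We have $A_a=I+2T_a$ for an integer matrix $T_a$ with $T_ae_a=0$. The product on $V$ defined by $a*b=T_ab \pmod 2$ is bilinear, and it satisfies $a*a=0$ and $a*b=b*a$.
\end{lemma}

\begin{proof}
Expand $u(f(x_i))$ one letter at a time, using the cocycle equation and $u(x_j^{-1})=-\chi_a(x_j^{-1})u(x_j)$. This shows that each entry of $A_a$ has the form $\sum_k\pm\chi_a(w_k)$, where the signs and the elements $w_k\in F$ do not depend on $a$. Substituting $\chi_a=1-2e_a$ gives $A_a=A_0+2T_a$, where the corresponding entry of $T_a$ is $-\sum_k\pm e_a(w_k)$. Modulo $2$ this is $\sum_k a(w_k)$, which is linear in $a$. So the product is bilinear.

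From $e_a\circ f=e_a$ we get $T_ae_a=0$, and hence $a*a=0$. Expanding $(a+b)*(a+b)=0$ gives $a*b=b*a$.
\end{proof}

\subsubsection{Minkowski's lemma}
We need the following classical fact \cite{Min}.

\begin{lemma}\label{mink}
If $M\in\GL_m(\BZ)$ has finite order and $M\equiv I\pmod 4$, then $M=I$.
\end{lemma}

\begin{proof}
The integer matrix $B=(M-I)/4$ is diagonalizable over $\mathbb C$, and its eigenvalues have modulus at most $1/2$. Its powers are integer matrices tending to $0$, so $B$ is nilpotent. Being diagonalizable, it is $0$.
\end{proof}

\subsection{Double covers}
The next proposition is the heart of the proof.

\begin{prop}\label{key}
Suppose that $f\in\Aut(F)$ acts trivially on $H_1(F)$, and with finite order on $H_1(K)$ for every subgroup $K$ of index $2$. Then on each such $H_1(K)$, the action of $f$ agrees with conjugation by an element of $F$.
\end{prop}

\begin{proof}
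Let $a\neq0$. By Lemma \ref{prym}, $A_a$ acts on $P_a$ with finite order. Since $A_a^2=I+4(T_a+T_a^2)$, Lemma \ref{mink} shows that $T_a+T_a^2$ vanishes on $P_a$. Reducing modulo $2$, we get
\begin{equation}\label{idem}
a*(a*b)\equiv a*b\pmod{\langle a\rangle}\qquad\text{for all }a,b\in V,
\end{equation}
the case $a=0$ being trivial.

Fix $a,b\in V$ and put $c=a*b$. By Lemma \ref{product} we also have $c=b*a$ and $c=(a+b)*b$. Apply \eqref{idem} to the pairs $(a,b)$, $(b,a)$ and $(a+b,b)$. It shows that $a*c$, $b*c$ and $(a+b)*c$ are all congruent to $c$ modulo $\langle a,b\rangle$. Therefore
\[
c\equiv(a+b)*c=a*c+b*c\equiv c+c=0\pmod{\langle a,b\rangle}.
\]
In other words, $a*b\in\langle a,b\rangle$ for all $a$ and $b$.

For $a\neq 0$, this says that every nonzero vector of $V/\langle a\rangle=P_a/2P_a$ is an eigenvector of $T_a$. So $T_a$ acts on this space as a scalar, either $0$ or $1$. On $P_a$ we thus have $A_a\equiv\pm I\pmod 4$, and Lemma \ref{mink}, applied to $\pm A_a$, gives $A_a=\pm I$.

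By Lemma \ref{prym}, $f$ acts on $H^1(\ker a,\BQ)$ either trivially or as conjugation by an element $s\notin\ker a$. The same holds on $H_1(\ker a)$, since this group is torsion free.
\end{proof}

\begin{example*}
Looking at one double cover is not enough. Let $n=3$, and let $f$ fix $x_1,x_2$ and send $x_3$ to $x_1x_3x_1^{-1}$. For $a=(1,0,0)$, the map $A_a$ acts on $P_a$ as an involution other than $\pm I$. The proposition therefore predicts an infinite order action on another double cover. Indeed, for $a=(0,1,1)$ we have $A_a(u_1,u_2,u_3)=(u_1,u_2,u_3+2u_1)$, which has infinite order on $P_a$.
\end{example*}

\begin{corollary}\label{climb}
Let $f\in\Aut(F)$ be tame and act trivially on $H_1(F)$. For every tower subgroup $K$, some automorphism $h$ in the outer class of $f$ preserves $K$ and acts trivially on $H_1(K)$.
\end{corollary}

\begin{proof}
We induct along the chain $F=K_0>\dots>K_r=K$, starting with $h=f$. Suppose that $h$ preserves $K_i$ and acts trivially on $H_1(K_i)$. Then $h$ preserves every index $2$ subgroup of $K_i$, and by Lemma \ref{tame} it acts with finite order on the homology of each. By Proposition \ref{key}, applied to the free group $K_i$, the action of $h$ on $H_1(K_{i+1})$ is conjugation by some $s\in K_i$. Compose $h$ with conjugation by $s^{-1}$.
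\end{proof}

\subsection{Lengths of conjugacy classes}
For $w\in F$, let $\ell(w)$ be the length of a cyclically reduced word conjugate to $w$.

\begin{lemma}\label{tower}
Every nontrivial cyclically reduced word $w$ lies in a tower subgroup $K$ with the following property: if $w'\in K$ has the same class as $w$ in $H_1(K)$, then $\ell(w')\ge\ell(w)$.
\end{lemma}

\begin{proof}
View $w$ as an immersed loop in the rose with $n$ petals. Among all towers of connected double covers of the rose to which $w$ lifts as a closed loop, choose one for which the lift $\gamma$ visits as many vertices as possible. This can be done because the number is at most $\ell(w)$. Let $\Gamma$ be the top of the tower, based at the initial point of $\gamma$. Put $K=\pi_1(\Gamma)$, and let $Y\subset\Gamma$ be the image of $\gamma$.

We claim that $Y$ is a circle. It is connected and all its vertices have valence at least $2$, so otherwise $H^1(Y,\BF_2)$ has dimension at least $2$. Choose a nonzero class in this space that vanishes on $\gamma$, and extend it to $\Gamma$. In the corresponding double cover, $\gamma$ lifts to a closed loop. The image $Y'$ of this loop maps onto $Y$, and by maximality the map is bijective on vertices. It is also an immersion, so it is an isomorphism of graphs. The double cover then has a section over $Y$, contrary to the choice of the class. This proves the claim.

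As $\gamma$ is immersed, it runs around $Y$ in one direction. So the absolute values of the coefficients of the $1$-cycle $\gamma$ sum to $\ell(w)$. The element $w'$ is freely homotopic in $\Gamma$ to a loop of length $\ell(w')$. Homologous loops in a graph define the same $1$-cycle, and hence $\ell(w')\ge\ell(w)$.
\end{proof}

The last lemma is standard (compare \cite{Gro}).

\begin{lemma}\label{inner}
If $f\in\Aut(F)$ fixes every conjugacy class of length at most $2$, then $f$ is inner.
\end{lemma}

\begin{proof}
After composing with an inner automorphism, we have $f(x_1)=x_1$. For $i\ge2$ write $f(x_i)=x_1^{k_i}v_ix_iv_i^{-1}x_1^{-k_i}$, where $v_i$ is a reduced word that neither begins with $x_1^{\pm1}$ nor ends with $x_i^{\pm1}$. Then $f(x_1x_i)$ is conjugate to the cyclically reduced word $x_1v_ix_iv_i^{-1}$. This word must have length $2$, so $v_i$ is empty. For distinct $i,j\ge2$, the element $f(x_ix_j)$ is now conjugate to the cyclically reduced word $x_ix_1^{k_j-k_i}x_jx_1^{k_i-k_j}$, so $k_i=k_j$. Thus $f$ is conjugation by $x_1^{k_2}$.
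\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $f$ be a tame automorphism of $F=F_n$. It acts with finite order on $H_1(F)$, and its powers are tame, so we may assume that it acts trivially on $H_1(F)$.

Given a nontrivial cyclically reduced word $w$, choose $K$ by Lemma \ref{tower} and then $h$ by Corollary \ref{climb}. The elements $h^{-1}(w)$ and $w$ have the same class in $H_1(K)$, so
\[
\ell(f^{-1}(w))=\ell(h^{-1}(w))\ge\ell(w).
\]
Since $\ell$ is invariant under conjugation, it follows that $\ell(f(w))\le\ell(w)$ for all $w\in F$. Hence $f$ permutes the finitely many conjugacy classes of length at most $2$. Some positive power of $f$ fixes all of them, and this power is inner by Lemma \ref{inner}. \qed

\section{Closed surfaces}\label{closedsec}

This section proves Theorem \ref{closed} and is not needed for Theorems \ref{surfaces} and \ref{free}. Let $G$ be the fundamental group of a closed oriented surface of genus $g\ge2$. Write it as the quotient of the free group $F$ on $x_1,y_1,\dots,x_g,y_g$ by the relator $R=\prod_i x_iy_ix_i^{-1}y_i^{-1}$.

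\subsection{Double covers}

\begin{prop}\label{keyclosed}
Proposition \ref{key} and Corollary \ref{climb} hold with $G$ in place of $F$.
\end{prop}

\begin{proof}
Let $f\in\Aut(G)$ satisfy the hypotheses of Proposition \ref{key}, and lift it to an endomorphism of $F$. This lift acts trivially on $H_1(F)=H_1(G)$. The proof of Lemma \ref{product} does not use invertibility, so we again have matrices $A_a=I+2T_a$ and a product $*$ on $V=\Hom(F,\BF_2)=\Hom(G,\BF_2)$.

Let $a\ne0$. A cocycle $u\in Z_a$ descends to $G$ exactly when $u(R)=0$, and the cocycle equation gives
\[
\tfrac12u(R)=\sum_i\big(e_a(y_i)u(x_i)-e_a(x_i)u(y_i)\big).
\]
This is a surjection $Z_a\to\BZ$. Modulo $2$ it is pairing with $a$ under the standard symplectic form on $V$. Its kernel $Z'_a$ is therefore a direct summand of rank $2g-1$ that contains $e_a$ and reduces modulo $2$ to $a^\perp$. It is preserved by $A_a$, and hence by $T_a$. The group $P'_a=Z'_a/\BZ e_a$ is free abelian of rank $2g-2$, and $P'_a/2P'_a=a^\perp/\langle a\rangle$.

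A double cover has first Betti number $4g-2=2g+(2g-2)$. So the proof of Lemma \ref{prym} applies to $G$, with $P'_a$ in place of $P_a$. As before, Lemma \ref{mink} yields \eqref{idem}, but now only for orthogonal $a$ and $b$. This is enough: if $a\perp b$, then all three pairs $(a,b)$, $(b,a)$ and $(a+b,b)$ are orthogonal. Thus $a*b\in\langle a,b\rangle$ for every $b\in a^\perp$. It follows that $T_a$ is a scalar on $P'_a/2P'_a$, and so $A_a=\pm I$ on $P'_a$ by Lemma \ref{mink}. This proves Proposition \ref{key} for $G$.

Every tower subgroup of $G$ is again the fundamental group of a closed oriented surface of genus at least $2$, so the proof of Corollary \ref{climb} carries over unchanged.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}
In place of Lemmas \ref{tower} and \ref{inner} we use two known results.
\begin{enumerate}
\item Two elements of $G$ that are conjugate in every finite $2$-group quotient are conjugate in $G$ (Paris \cite[Theorem 1.7]{Par}).
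\item An automorphism of $G$ that fixes every conjugacy class is inner (Grossman \cite{Gro}).
\end{enumerate}
Since $\Mod(\Sigma)$ embeds in $\Out(G)$, it suffices, as before, to show that a tame automorphism $f$ acting trivially on $H_1(G)$ is inner.

Let $w\in G$, and let $N$ be a normal subgroup whose index is a power of $2$. Every proper subgroup of a finite $2$-group has index $2$ in a larger one, so $K=\langle w\rangle N$ is a tower subgroup. By Proposition \ref{keyclosed}, some $h$ in the outer class of $f$ preserves $K$ and acts trivially on $H_1(K)$. As $K/N$ is cyclic, we get $h(w)w^{-1}\in[K,K]\le N$. So $f(w)$ and $w$ are conjugate in $G/N$. By (1) they are conjugate in $G$, and by (2) $f$ is inner. \qed

\end{document}
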